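\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}

\title{Spectral independence does not imply concentration:\\ the limits of uniform Hanson--Wright inequalities for dependent spins}
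\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a measure on $\{-1,1\}^n$ spectrally independent if its correlation matrix has bounded norm in every external field. This standard notion of weak dependence implies the Hanson--Wright inequality. We show that it does not imply Gaussian concentration, and that the failure is nearly as large as possible. For every $\eps>0$ we construct measures that are spectrally independent, with a constant depending only on $\eps$, and that give mass at least $1/3$ to each of two sets at Hamming distance $n^{1-\eps}$. Every coordinate is nearly a fair sign given all the others. Consequently, the variance bound $n^{2-c}$ of \cite{ES22} for semi-log-concave measures cannot hold with an absolute constant $c>0$, and the uniform Hanson--Wright inequality fails by a polynomial factor. We also show that the exponent in the relaxation time of the Glauber dynamics can grow linearly with the constant of spectral independence.
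\end{abstract}

\section{Introduction}

A basic problem in concentration of measure is to decide how much dependence the classical inequalities can tolerate. Let $X$ be a vector of $n$ independent Rademacher signs. Every function that is $1$-Lipschitz for the Hamming distance $d_H$ satisfies
\begin{equation}\label{bd}
\Var f(X)\le n ,
\end{equation}
and has Gaussian tails on the same scale. A deeper fact concerns a finite family $\cA$ of symmetric matrices with zero diagonal and the random variable
\[
Z_\cA(X)=\sup_{A\in\cA}\bigl(X^\top AX-\E X^\top AX\bigr).
\]
\cite{Tal96} proved the uniform Hanson--Wright inequality
\begin{equation}\label{uhw}
\P\bigl(|Z_\cA(X)-\E Z_\cA(X)|\ge t\bigr)\le 2\exp\left(-c\min\left\{\frac{t^2}{(\E\sup_{A\in\cA}\|AX\|)^2},\frac{t}{\sup_{A\in\cA}\|A\|}\right\}\right).
\end{equation}
The question of such bounds for weakly dependent variables goes back to \cite{Mar03}. \cite{Ada15} proved \eqref{uhw} for vectors with the Gaussian concentration property. \cite{KZ20} proved its upper tail for the Ising model under Dobrushin's condition; see also \cite{AKPS19}. The strength of \eqref{uhw} is that it controls fluctuations around $\E Z_\cA(X)$. A \emph{deviation} inequality only bounds $Z_\cA(X)$ from above by a larger quantity.

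Dobrushin's condition has since been largely replaced by conditions on the covariance matrix. For a probability measure $\mu$ on $\{-1,1\}^n$ and an external field $h\in\R^n$, let $\mu_h(x)\propto e^{\langle h,x\rangle}\mu(x)$ be the \emph{tilt} of $\mu$. Following \cite{ES22}, we call $\mu$ \emph{$\beta$-semi-log-concave} if
\begin{equation}\label{slc}
\Cov(\mu_h)\preceq\beta I_n\qquad\text{for all }h\in\R^n .
\end{equation}
We call it \emph{$\eta$-spectrally independent} if
\begin{equation}\label{si}
\Cov(\mu_h)\preceq\eta\,\Diag\bigl(\Cov(\mu_h)\bigr)\qquad\text{for all }h\in\R^n ,
\end{equation}
where $\Diag$ denotes the diagonal part. Clearly \eqref{si} implies \eqref{slc} with $\beta=\eta$. Conditioning on a set of coordinates is a limit of tilts, so \eqref{si} contains the original condition of \cite{ALO20}. In other terminology, \eqref{si} is fractional log-concavity of the homogenized generating polynomial \citep{AASV21}, or entropic independence in all external fields \citep{AJKPV22}.

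The main examples of such measures do have Gaussian concentration. This is known for strongly Rayleigh measures \citep{PP14}, for matroid bases \citep{CGM21}, and for Ising models under a spectral condition \citep{BB19,EKZ22,CE22}. Spectral independence also gives concentration for spin systems with bounded degree and bounded marginals \citep{CLV21}, and for Hamiltonians with a bounded discrete Hessian \citep{AJKPV24}. For recent functional inequalities in such settings see \cite{CCZ26} and \cite{Erc26}. All these results use structure beyond the covariance bound. Under \eqref{slc} alone, \cite{ES22} proved that every $1$-Lipschitz function satisfies
\begin{equation}\label{es}
\Var_\mu f\le C_\beta\, n^{2-c_\beta},
\end{equation}
where $C_\beta,c_\beta>0$ depend only on $\beta$. This is much closer to the trivial bound $n^2$ than to \eqref{bd}. To our knowledge it has remained open whether \eqref{slc}, or the stronger condition \eqref{si}, implies a variance of order $n$.

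Our main result says that neither condition does, and that \eqref{es} has the correct form.

\begin{theorem}\label{main}
For every $\eps\in(0,1/2)$ there is $\eta<\infty$ such that, for all sufficiently large $n$, there is an $\eta$-spectrally independent measure $\mu$ on $\{-1,1\}^n$ with the following properties.
\begin{enumerate}
\item[(i)] There are sets $W_+,W_-\subset\{-1,1\}^n$ with
\[
\mu(W_+)\ge\tfrac13,\qquad \mu(W_-)\ge\tfrac13,\qquad d_H(W_+,W_-)\ge n^{1-\eps}.
\]
\item[(ii)] The measure $\mu$ has full support. The conditional probability that a coordinate equals $1$, given all the others, is always within $n^{-\eps/10}$ of $1/2$.
\item[(iii)] The measure $\mu$ and each of the sets $W_\pm$ are invariant under $x\mapsto-x$, and $\Cov(\mu)=I_n$.
\end{enumerate}
One may take $\eta=\exp(C\eps^{-1}\log\eps^{-1})$, where $C$ is an absolute constant.
\end{theorem}

\begin{remark}\label{exponent}
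By (i), the $1$-Lipschitz function $f=d_H(\cdot,W_+)$ has variance at least $n^{2-2\eps}/9$. Let $\alpha(\eta)$ be the infimum of the exponents $\alpha$ such that $\Var_\mu f=O(n^\alpha)$ for all $\eta$-spectrally independent $\mu$ and all $1$-Lipschitz $f$. Then \eqref{es} and Theorem~\ref{main} give
\[
\alpha(\eta)<2\ \text{ for every }\eta,\qquad \lim_{\eta\to\infty}\alpha(\eta)=2 .
\]
The same holds for semi-log-concave measures.
\end{remark}

For quadratic forms the theorem has the following consequence.

\begin{corollary}\label{cor}
Let $X$ have the law $\mu$ of Theorem~\ref{main}. There is a finite family $\cA$ of symmetric matrices with zero diagonal such that
\[
\sup_{A\in\cA}\|A\|\le n,\qquad \sup_{A\in\cA}\|AX\|\le n^{3/2},\qquad
\P\Bigl(Z_\cA(X)-\E Z_\cA(X)\ge\tfrac23\, n^{2-\eps}\Bigr)\ge\tfrac13 .
\]
\end{corollary}

Inequality \eqref{uhw} would bound this probability by $2\exp(-cn^{1-2\eps})$. On the other hand, the Hanson--Wright inequality for one matrix and the deviation form of \eqref{uhw} hold for every centered semi-log-concave measure (Proposition~\ref{dev}). Spectral independence therefore separates deviation from concentration.

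We describe the construction informally. It is a mixture, over a real parameter $\theta$, of measures built from layers of bits. Each bit of layer $\ell+1$ is the parity of a block of $K$ bits of layer $\ell$, and only layer $0$ is observed. The blocks of layer $\ell$ have a bias of order $a^\ell\theta$, where $a$ is a large power of $K$. The highest biased layer has a random bias of constant order, which destroys concentration. An external field can detect a bit of layer $\ell+1$ only by nearly fixing the block below it. That block then carries information about $\theta$, which reduces the fluctuations of $\theta$ enough to keep the covariance bounded. The difficulty is that the last unfixed bit of a block affects several layers at once, and the resulting cross terms may cancel this information. We use blocks with two well separated phases, so that the cross terms are significant only on a very rare set of configurations.

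Two lemmas connect this construction with Theorem~\ref{main}. The first reduces semi-log-concavity of a mixture to a bound on one Hessian.

\begin{lemma}\label{mix}
Let $(\mu_\theta)$ be probability measures on $\{-1,1\}^n$ depending continuously on $\theta\in[-\theta_0,\theta_0]$, and let $\Lambda(h,\theta)=\log\sum_x\mu_\theta(x)e^{\langle h,x\rangle}$. Suppose that $\Lambda(h,\theta)-\frac\beta2\|h\|^2-\frac\kappa2\theta^2$ is jointly concave. Then the mixture of the $\mu_\theta$ with density proportional to $e^{-\kappa\theta^2/2}$ on $[-\theta_0,\theta_0]$ is $\beta$-semi-log-concave.
\end{lemma}

The second turns any semi-log-concave vector into a spectrally independent one, from which it can be recovered with few errors.

\begin{lemma}\label{code}
Let $k\ge64$ be a power of two and let $\lambda\ge1$ be an integer. There are positive probability measures $\nu_1,\nu_{-1}$ on $\{-1,1\}^{\lambda k^3}$ with the following properties.
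\begin{enumerate}
\item[(i)] Each $\nu_w$ is invariant under $y\mapsto-y$ and has identity covariance. Moreover, $\nu_w(y)\le(1+16/k)\nu_w(y')$ whenever $d_H(y,y')=1$.
\item[(ii)] $\sum_y\min\{\nu_1(y),\nu_{-1}(y)\}\le k^{-\lambda/2}$.
\item[(iii)] Let $X\in\{-1,1\}^n$ have a $\beta$-semi-log-concave law. Replace each coordinate $X_i$ by a sample from $\nu_{X_i}$, independently given $X$. The resulting vector has a $(6+256\lambda\beta)$-spectrally independent law.
\end{enumerate}
\end{lemma}

The paper is organized as follows.
\begin{itemize}
\item In Section~\ref{discussion} we prove Corollary~\ref{cor} and show which Hanson--Wright inequalities survive. We also discuss functional inequalities and remaining questions.
\item In Section~\ref{proof} we prove Theorem~\ref{main} and the two lemmas. The only non-elementary tool is Pr\'ekopa's theorem.
\item In Section~\ref{gap} we apply Lemma~\ref{code} to the Glauber dynamics.
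\end{itemize}

\section{Some consequences and discussion}\label{discussion}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the $\ell_1$ and $\ell_\infty$ norms. The letters $C,c$ denote positive absolute constants whose values may vary. We write $D^2F[v]$ for the second derivative of $F$ in the direction $v$. Recall that $\Cov(\mu_h)$ is the Hessian at $h$ of the log-Laplace transform $\log\sum_x\mu(x)e^{\langle h,x\rangle}$.

\subsubsection*{Failure of the uniform Hanson--Wright inequality}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\cA=\{yy^\top-I_n: y\in W_+\}$. These matrices have zero diagonal and norm at most $n$, so $\|AX\|\le n^{3/2}$. By (iii) we have $\E X^\top AX=0$ and
\[
Z_\cA(X)+n=\max_{y\in W_+}\langle y,X\rangle^2=\bigl(n-2d_H(X,W_+)\bigr)^2,\qquad 0\le n-2d_H(X,W_+)\le n .
\]
Thus $Z_\cA(X)+n$ never exceeds $n^2$. It equals $n^2$ on $W_+$ and is at most $n^2-2n^{2-\eps}$ on $W_-$. Its expectation is therefore at most $n^2-\frac23n^{2-\eps}$, and the event in the statement contains $\{X\in W_+\}$.
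\end{proof}

\subsubsection*{Deviation inequalities under semi-log-concavity}

The next statement is included for contrast, and it follows from known arguments. We combine Gaussian smoothing, as in \cite{BB19}, with the treatment of Lipschitz images of Gaussian vectors in \cite{ALM20}.

\begin{proposition}\label{dev}
Let $X\in\{-1,1\}^n$ be centered and $\beta$-semi-log-concave, and let $G,G'$ be independent standard Gaussian vectors. For every finite family $\cA$ of symmetric matrices and every $q\ge1$,
\[
\Bigl\|\sup_{A\in\cA}|X^\top AX-\E X^\top AX|\Bigr\|_{L_q}\le2\pi^2\beta\,\Bigl\|\sup_{A\in\cA}|G^\top AG'|\Bigr\|_{L_q}.
\]
\end{proposition}

\begin{proof}
Let $Y=X+\sqrt{2\beta}\,G''$, where $G''$ is another independent standard Gaussian vector, and let $\Lambda$ be the log-Laplace transform of $X$. The density of $Y$ is proportional to $e^{-U}$, where $U(y)=\|y\|^2/(4\beta)-\Lambda(y/(2\beta))$. We have $\nabla^2U\succeq I_n/(4\beta)$. By \cite{Caf00}, $Y$ is a $2\sqrt\beta$-Lipschitz image of a standard Gaussian vector. For such a vector, Pisier's inequality \citep[see][Section 2.3]{ALM20} states that
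\[
\|F(Y)-\E F(Y)\|_{L_q}\le\pi\sqrt\beta\,\Bigl\|\sum_i\partial_iF(Y)G_i\Bigr\|_{L_q}
\]
for every smooth $F$ with values in a normed space. We use the supremum norm over $\cA$. Apply the inequality to $F(y)=(y^\top Ay)_{A}$ and then, conditionally on $G$, to $F(y)=(2G^\top Ay)_{A}$. This proves the claim with $Y$ in place of $X$. Since $\E[Y^\top AY-\E Y^\top AY\mid X]=X^\top AX-\E X^\top AX$, Jensen's inequality finishes the proof.
\end{proof}

For one matrix the right-hand side is at most $C\beta(\sqrt q\,\|A\|_{\mathrm{HS}}+q\|A\|)$, which is the Hanson--Wright inequality.

\subsubsection*{The entropy method}

The proof of \cite{KZ20} for the Ising model starts from a logarithmic Sobolev inequality for single coordinate flips. Such an inequality implies
\[
\Var_\mu f\le B\sum_{i=1}^n\E\bigl(f(X)-f(X^{(i)})\bigr)^2,
\]
where $X^{(i)}$ is $X$ with the $i$-th sign reversed. For the measure of Theorem~\ref{main}, Remark~\ref{exponent} forces $B\ge n^{1-2\eps}/9$. Larger local moves do not help. The same test function shows that a reversible Markov chain changing at most $j$ coordinates per step has spectral gap at most $5j^2n^{-2+2\eps}$. In particular, the assumptions on the degree in \cite{CLV21} and on the Hessian in \cite{AJKPV24} cannot simply be dropped, even when all conditional probabilities tend to $1/2$.

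\subsubsection*{What remains open}

We do not determine the rate at which $\alpha(\eta)$ tends to $2$. Our constant $\eta$ is large, and we do not know whether $\alpha(\eta)>1$ for every $\eta>1$. The construction bounds the operator norms of the covariance matrices, and it does not settle the problem under a bound on their absolute row sums.

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with the short proof of the first lemma.

\begin{proof}[Proof of Lemma~\ref{mix}]
Let $\bar\Lambda$ be the log-Laplace transform of the mixture. Up to a constant factor,
\[
e^{\bar\Lambda(h)-\beta\|h\|^2/2}=\int_{-\theta_0}^{\theta_0}\exp\Bigl(\Lambda(h,\theta)-\tfrac\beta2\|h\|^2-\tfrac\kappa2\theta^2\Bigr)d\theta .
\]
Marginals of log-concave functions are log-concave \citep{Pre73}. Hence $\nabla^2\bar\Lambda\preceq\beta I_n$.
\end{proof}

Throughout this section $p\ge4$ is an integer. We let $K$ be the smallest power of two exceeding $C_0p^{20}$, where $C_0$ is a sufficiently large absolute constant, and set
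\[
a=K^p,\qquad M=a^3,\qquad \delta=a^{-3},\qquad r=K^{-1/4},\qquad P=K^{1/10},\qquad \omega=e^{-P}.
\]
By increasing $C_0$ we can make $a^6\sqrt\omega$ smaller than any given absolute constant, uniformly in $p$.

\subsection{One block}

For $x\in\{-1,1\}^K$ define
\[
S(x)=\sum_ix_i,\qquad \chi(x)=\prod_ix_i,\qquad T(x)=\sign\bigl(S(x)+\tfrac12x_1\bigr),\qquad R(x)=\mathbf 1\{|S(x)|\le rK/2\}.
\]
The function $T$ is odd and takes the values $\pm1$. It records the phase of the block, while $R$ marks the region between the two phases. For $s\in\R$ put
\[
V_s=\log\cosh(rS)+sT-Ms^2R .
\]
For $w=\pm1$, let $q_s(\cdot\,|\,w)$ be the probability measure on $\{\chi=w\}$ proportional to $e^{V_s}$. For $h\in\R^K$ define
\[
\Phi_w(h,s)=\log\sum_xq_s(x\,|\,w)e^{\langle h,x\rangle},\qquad H=\tfrac12(\Phi_1-\Phi_{-1}),\qquad \varphi(h)=\min\{1,\|h\|_1\}.
\]
Thus $H$ is the field that $h$ induces on the parity of the block. The symbol $\nabla$ refers to the variable $h$. We call $h$ \emph{frozen} if $\sum_ie^{-2|h_i|}\le P$, and \emph{free} otherwise.

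\begin{lemma}\label{block}
There is $s_0=s_0(p)>0$ such that the following holds for all $|s|\le s_0$, $h\in\R^K$ and $w=\pm1$. We have $\|\nabla H\|_\infty\le1$, $|\partial_sH|\le2$ and $|\partial_sV_s|\le2$. If $h$ is frozen, then
\begin{align}
\Tr\nabla^2\Phi_w&\le K\bigl(1-\|\nabla H\|^2\bigr),\label{fr1}\\
\partial_s^2\Phi_w+M|\partial_sH|&\le-\tfrac12 .\label{fr2}
\end{align}
If $h$ is free, then
\begin{equation}\label{free}
\|\nabla H\|_\infty\le\delta,\qquad |H|\le\delta\varphi(h),\qquad \partial_s^2\Phi_w+M|\partial_sH|\le\delta\varphi(h).
\end{equation}
\end{lemma}

\begin{proof}
The vector $\nabla H$ is half the difference of two mean vectors, so $\|\nabla H\|_\infty\le1$. We take $s_0$ so small that $2Ms_0\le1$ and $2s_0+Ms_0^2\le r$. Then $|\partial_sV_s|\le2$, and flipping one coordinate changes $V_s$ by at most $3r\le\log2$.

Write $\E_{h,w}$ for the expectation under the tilt of $q_0(\cdot\,|\,w)$ by $h$. Since $K$ is even, $q_0(\cdot\,|\,w)$ is invariant under $x\mapsto-x$, and so $\E_{0,w}T=0$. Differentiating at $s=0$ gives
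\begin{equation}\label{zero}
\partial_sH=\tfrac12(\E_{h,1}T-\E_{h,-1}T),\qquad
\partial_s^2\Phi_w=-(\E_{h,w}T)^2-2M(\E_{h,w}R-\E_{0,w}R).
\end{equation}

\medskip\noindent\emph{Step 1: free fields at $s=0$.}
Put $z_i=e^{-2|h_i|}$. Let $\E_h$ be the expectation under the measure proportional to $\cosh(rS)e^{\langle h,x\rangle}$ on the whole cube. This measure is a mixture of two product measures, with fields $(h_i+r)_i$ and $(h_i-r)_i$. Under either of them, $|\E x_i|\le\exp(-2e^{-2r}z_i)\le e^{-z_i}$. For free $h$ it follows that $|\E_h\chi|\le\omega$ and $|\E_h\chi x_i|\le e\omega$. Consequently, for any function $F$ with $|F|\le1$,
\[
\E_{h,w}F=\frac{\E_hF(1+w\chi)}{1+w\E_h\chi}=\E_hF(1+w\chi)+O(\omega).
\]
The zero field is free, and $H=\artanh\E_h\chi-\artanh\E_0\chi$. We obtain
\begin{equation}\label{small}
|H|\le C\omega,\qquad\|\nabla H\|_\infty\le C\omega,\qquad|\partial_sH|\le|\E_h\chi T|+C\omega .
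\end{equation}

Consider one of the two product measures. By Hoeffding's inequality, $|S-\E S|<rK/4$ with probability at least $1-2e^{-r^2K/32}\ge1-\omega$. If $|\E S|\le rK/4$, then $R=1$ on this event, and $\E R(1+w\chi)\ge1-3\omega$. Otherwise $T$ is constant on this event, and $|\E\chi T|\le3\omega$. In both cases
\[
|\E\chi T|\le\E R(1+w\chi)+3\omega .
\]
We average this over the two product measures and use \eqref{small}. We also note that for $h=0$ both product measures have $|\E S|=K\tanh r\ge3rK/4$, so that $R=0$ with probability at least $1-\omega$. These two observations give
\begin{equation}\label{align}
|\partial_sH|\le\E_{h,w}R+C\omega,\qquad \E_{0,w}R\le C\omega .
\end{equation}
By \eqref{zero} and \eqref{align}, $\partial_s^2\Phi_w+M|\partial_sH|\le CM\omega$ for every free $h$.

It remains to obtain the factor $\varphi(h)$ when $\|h\|_1\le1$. Such a field is free, and $\E_{h,w}R\le e^2\E_{0,w}R$. Hence the three functions
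\[
H,\qquad\partial_sH,\qquad\E_{h,w}R-\E_{0,w}R
\]
are bounded by $C\omega$ on the unit ball of $\ell_1$, and they vanish at $h=0$. Their second derivatives in a direction of unit $\ell_1$ norm are bounded by $C$, being combinations of cumulants of variables bounded by $1$. By Taylor's formula, a function $g$ on $[-1,1]$ with $|g|\le C\omega$ and $|g''|\le C$ has $|g'|\le C'\sqrt\omega$. So the three functions are bounded by $C\sqrt\omega\,\|h\|_1$. Using \eqref{zero} once more, we conclude that \eqref{free} holds at $s=0$ with $CM\sqrt\omega\le\delta/2$ in place of $\delta$.

\medskip\noindent\emph{Step 2: proof of \eqref{fr1}.}
Let $h$ be frozen and $|s|\le s_0$. This step uses only the Lipschitz bound on $V_s$, so we may assume that $z_1=\max_iz_i$. Let $x^*$ maximize $\langle h,x\rangle$ over the cube, and put $U=\{i:x_i\ne x_i^*\}$. For $t\in[0,1]$, let $\Q$ be the probability measure on $\{\chi=w\}$ proportional to
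\[
e^{tV_s(x)}\prod_{i\in U}z_i .
\]
At $t=1$ this is the tilt of $q_s(\cdot\,|\,w)$ by $h$. Removing an ordered pair of elements from $U$ shows that
\[
(j+1)(j+2)\,\Q(|U|=j+2)\le4P^2\,\Q(|U|=j).
\]
Thus $\Q(|U|=j)\le e^{-(j-6P-2)}$ for $j\ge6P+2$. In particular,
\begin{equation}\label{tail}
\E_\Q|U|^2\le CP^2,\qquad\Q(|U|>8P)\le\omega .
\end{equation}

Put $Y=|U\setminus\{1\}|$ and $\xi=\min\{1,\sum_{i\ge2}z_i/z_1\}$. We claim that
\begin{equation}\label{second}
\E_\Q Y^2\le CP^2\xi .
\end{equation}
For $\xi=1$ this follows from \eqref{tail}. Let $x^\circ$ be the unique point of $\{\chi=w\}$ with $Y=0$. A point with $Y=j\ge1$ differs from $x^\circ$ in at most $j+1$ places. Its weight relative to $x^\circ$ is therefore at most $2^{j+1}z_1^{-1}\prod_{i\in U\setminus\{1\}}z_i$. If $\xi<1$, summing gives $\Q(Y=j)\le2^{j+1}\xi/j!$, and \eqref{second} follows.

We have $\|x-x^\circ\|\le4Y$ and $|V_s(x)-V_s(x^\circ)|\le6rY$. By \eqref{second} and the Cauchy--Schwarz inequality,
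\begin{equation}\label{covs}
\Tr\Cov_\Q(x)\le CP^2\xi,\qquad
\Bigl\|\frac{d}{dt}\E_\Q x\Bigr\|=\|\Cov_\Q(x,V_s)\|\le CrP^2\xi\le\xi/8 .
\end{equation}
The last inequality holds because $rP^2=K^{-1/20}$. Integrating over $t$, for both values of $w$, gives $\|\nabla H-\nabla H_0\|\le\xi/8$, where
\[
H_0(h)=\artanh\prod_i\tanh h_i
\]
is the parity-check rule of \cite{Gal62}.

To bound $\nabla H_0$ we may assume, by continuity, that no $h_i$ vanishes. Define $y_i>0$ by $e^{-y_i}=\tanh|h_i|$, and let $y'=\sum_{i\ge2}y_i$. Then $y_i\ge2z_i$, $\tanh y_1\le2z_1$, and
\[
|\partial_iH_0|=\frac{\sinh y_i}{\sinh(y_1+y')} .
\]
Superadditivity of $\sinh$ gives $\|\nabla H_0\|_1\le1$. Hence
\[
\|\nabla H_0\|^2\le\frac{\sinh y_1}{\sinh(y_1+y')}\le\frac1{1+y'\coth y_1}\le\frac1{1+\xi}.
\]
So $\|\nabla H_0\|\le1-\xi/4$, and $\|\nabla H\|\le1-\xi/8$. In particular $1-\|\nabla H\|^2\ge\xi/8$. The first bound in \eqref{covs}, at $t=1$, now gives \eqref{fr1}.

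\medskip\noindent\emph{Step 3: proof of \eqref{fr2} at $s=0$.}
By \eqref{tail}, for both values of $w$ we have $|S(x)-S(x^*)|\le16P<rK/4$ with probability at least $1-\omega$. We use \eqref{zero} and the bound $\E_{0,w}R\le C\omega$.

If $|S(x^*)|\le rK/4$, then $\E_{h,w}R\ge1-\omega$. Since $|\partial_sH|\le1$, the left-hand side of \eqref{fr2} is at most $-2M(1-C\omega)+M\le-1$.

Otherwise $T=\sign S(x^*)$ with probability at least $1-\omega$, for both values of $w$. Then $(\E_{h,w}T)^2\ge1-4\omega$ and $|\partial_sH|\le2\omega$. The left-hand side of \eqref{fr2} is at most $-1+CM\omega\le-3/4$.

\medskip\noindent\emph{Step 4: small $s$.}
The partial derivatives of $\Phi_w$ of orders $1$ to $4$ are polynomials in expectations of bounded functions. They are therefore bounded on $\R^K\times[-1,1]$ by a constant depending only on $p$. Also $\Phi_w(0,s)=0$ for all $s$. Hence each of $H$, $\partial_sH$ and $\partial_s^2\Phi_w$ differs from its value at $s=0$ by at most $C_p|s|\varphi(h)$, and $\nabla H$ differs from its value at $s=0$ by at most $C_p|s|$. For $s_0$ small enough, \eqref{fr2}, \eqref{free} and $|\partial_sH|\le2$ follow from the stronger bounds proved at $s=0$.
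\end{proof}

\subsection{The hierarchical measure}

Fix an integer $L\ge1$ and put
\[
n_0=a^{2L},\qquad n_\ell=n_0K^{-\ell}\quad(0\le\ell\le L),\qquad\theta_0=s_0a^{1-L}.
\]
For $\ell<L$, $v\in\R^{n_\ell}$ and $j\le n_{\ell+1}$, let $v_{[j]}\in\R^K$ be the $j$-th group of $K$ consecutive coordinates of $v$. We call this group of positions the block $(\ell,j)$.

For $|\theta|\le\theta_0$ we generate vectors $X^\ell\in\{-1,1\}^{n_\ell}$ from the top down. Set $X^L=(1,\dots,1)$. Given $X^L,\dots,X^{\ell+1}$, let the blocks of $X^\ell$ be independent, with
\[
X^\ell_{[j]}\ \text{ distributed according to }\ q_{a^\ell\theta}\bigl(\cdot\,\big|\,X^{\ell+1}_j\bigr).
\]
Since $X^{\ell+1}_j=\chi(X^\ell_{[j]})$, all the layers are functions of $X^0$. Let $\Lambda_\ell(h,\theta)=\log\E e^{\langle h,X^\ell\rangle}$. The next estimate is the core of the proof. Its point is that the weights $a^\ell$ of the higher layers do not appear in it.

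\begin{proposition}\label{hess}
For all $h,b\in\R^{n_0}$, $|\theta|\le\theta_0$ and $\tau\in\R$,
\[
D^2\Lambda_0(h,\theta)[b,\tau]\le300a^2\|b\|^2+5n_0\tau^2 .
\]
\end{proposition}

\begin{proof}
By homogeneity and continuity we may take $\tau=1$. Conditioning on $X^{\ell+1}$ gives
\begin{equation}\label{rec}
\Lambda_\ell(h,\theta)=\sum_j\tfrac12(\Phi_1+\Phi_{-1})(h_{[j]},a^\ell\theta)+\Lambda_{\ell+1}\Bigl(\bigl(H(h_{[j]},a^\ell\theta)\bigr)_j,\theta\Bigr).
\end{equation}
Define $h^0=h$ and $h^{\ell+1}_j=H(h^\ell_{[j]},a^\ell\theta)$. The block $(\ell,j)$ is called frozen or free according to its field $h^\ell_{[j]}$. For this block, all derivatives of $H$ and $\Phi_w$ are evaluated at $(h^\ell_{[j]},a^\ell\theta)$.

The derivative of $h^\ell$ in the direction $(b,1)$ is $e^\ell+d^\ell$, where $e^0=b$, $d^0=0$ and
\[
e^{\ell+1}_j=\langle\nabla H,e^\ell_{[j]}\rangle,\qquad d^{\ell+1}_j=\langle\nabla H,d^\ell_{[j]}\rangle+a^\ell\partial_sH .
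\]
Differentiate \eqref{rec} twice. Besides the Hessian of $\Lambda_{\ell+1}$, we get one term for each block, namely
\[
\tfrac12D^2(\Phi_1+\Phi_{-1})+(\partial_j\Lambda_{\ell+1})D^2H .
\]
Since $|\partial_j\Lambda_{\ell+1}|\le1$, this is a convex combination of $D^2\Phi_1$ and $D^2\Phi_{-1}$. The function $\Lambda_L$ is linear, so iteration yields
\begin{equation}\label{chain}
D^2\Lambda_0[b,1]\le\sum_{\ell,j}\max_wD^2\Phi_w\bigl[e^\ell_{[j]}+d^\ell_{[j]},\,a^\ell\bigr].
\end{equation}
Here and below, sums over $\ell$ run over $0\le\ell<L$.

Under the tilted law of a block,
\[
D^2\Phi_w[v,u]=\Var\langle v,x\rangle+2u\Cov(\langle v,x\rangle,\partial_sV_s)+u^2\partial_s^2\Phi_w .
\]
Let $\sigma_{\ell,j}$ be the maximum over $w$ of the standard deviation of $\langle e^\ell_{[j]},x\rangle$. The standard deviation of $\langle d^\ell_{[j]},x\rangle$ is at most $\|d^\ell_{[j]}\|_1$, and that of $\partial_sV_s$ is at most $2$. Lemma~\ref{block} gives $\|d^{\ell+1}\|_\infty\le K\|d^\ell\|_\infty+2a^\ell$. By induction,
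\begin{equation}\label{dinf}
\|d^\ell\|_\infty\le4a^{\ell-1},\qquad\|d^\ell_{[j]}\|_1\le4Ka^{\ell-1}\le a^\ell .
\end{equation}
It follows that the right-hand side of \eqref{chain} is at most $\Sigma_1+\Sigma_2+\Sigma_3$, where
\[
\Sigma_1=\sum_{\ell,j}a^{2\ell}\max_w\partial_s^2\Phi_w,\qquad
\Sigma_2=6\sum_\ell a^\ell\|d^\ell\|_1,\qquad
\Sigma_3=\sum_{\ell,j}\bigl(2\sigma_{\ell,j}^2+4a^\ell\sigma_{\ell,j}\bigr).
\]
Let $N_\ell$ be the number of frozen blocks in layer $\ell$. Let $\gamma_{\ell,j}$ be the value of $|\partial_sH|$ for the block $(\ell,j)$. Put
\[
\Gamma_\ell=\sum_j\gamma_{\ell,j},\qquad\cN=\sum_\ell a^{2\ell}N_\ell,\qquad\cG=\sum_\ell a^{2\ell}\Gamma_\ell .
\]
We show that $\Sigma_1$ contains negative multiples of $\cN$ and $\cG$ that absorb the corresponding terms in $\Sigma_2$ and $\Sigma_3$.

\medskip\noindent\emph{The sum $\Sigma_1$.}
Let $F_\ell=\sum_j\varphi(h^\ell_{[j]})$. Then $F_0\le n_0$. By the second bound in \eqref{free},
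\[
F_{\ell+1}\le\sum_j\min\{1,|h^{\ell+1}_j|\}\le N_\ell+\delta F_\ell .
\]
Since $\delta a^2\le1/2$, we get $\sum_\ell a^{2\ell}F_\ell\le2n_0+2a^2\cN$. Now \eqref{fr2} and the third bound in \eqref{free} give
\begin{equation}\label{S1}
\Sigma_1\le-\tfrac12\cN-M\cG+\delta\sum_\ell a^{2\ell}F_\ell\le-\Bigl(\frac12-\frac2a\Bigr)\cN-a^3\cG+n_0 .
\end{equation}

\medskip\noindent\emph{The sum $\Sigma_2$.}
For a free block, $|d^{\ell+1}_j|\le a^\ell\gamma_{\ell,j}+\delta\|d^\ell_{[j]}\|_1$. For a frozen block, $|d^{\ell+1}_j|\le a^\ell\gamma_{\ell,j}+\|d^\ell_{[j]}\|_1$. In the frozen case we go down one more layer. If $\ell\ge1$, then by \eqref{dinf} each coordinate $i$ of the block satisfies
\[
|d^\ell_i|\le a^{\ell-1}\gamma_{\ell-1,i}+4Ka^{\ell-2}.
\]
With $\Gamma_{-1}=0$, we obtain for every $\ell$
\[
\|d^{\ell+1}\|_1\le a^\ell\Gamma_\ell+a^{\ell-1}\Gamma_{\ell-1}+4K^2a^{\ell-2}N_\ell+\delta\|d^\ell\|_1 .
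\]
Multiply by $a^{\ell+1}$, sum over $\ell$, and use $\delta a\le1/2$. The result is
\begin{equation}\label{S2}
\Sigma_2\le24a^2\cG+\frac{48K^2}{a}\,\cN .
\end{equation}

\medskip\noindent\emph{The sum $\Sigma_3$.}
Put $\Delta_{\ell,j}=\|e^\ell_{[j]}\|^2-(e^{\ell+1}_j)^2$ and $\Delta_\ell=\sum_j\Delta_{\ell,j}$. The sum over layers telescopes, so $\sum_\ell\Delta_\ell\le\|b\|^2$. For a frozen block, \eqref{fr1} gives
\[
\sigma_{\ell,j}^2\le K(1-\|\nabla H\|^2)\|e^\ell_{[j]}\|^2\le K\Delta_{\ell,j}.
\]
For a free block, \eqref{free} gives
\[
|e^{\ell+1}_j|\le\delta\|e^\ell_{[j]}\|_1,\qquad\|e^\ell_{[j]}\|^2\le2\Delta_{\ell,j},\qquad\sigma_{\ell,j}\le\|e^\ell_{[j]}\|_1 .
\]
In particular, all $\Delta_{\ell,j}$ are nonnegative and $\sum_{\ell,j}\sigma_{\ell,j}^2\le2K\|b\|^2$. By the Cauchy--Schwarz inequality, the frozen blocks contribute at most $\sqrt{K\cN}\,\|b\|$ to $\sum_{\ell,j}a^\ell\sigma_{\ell,j}$.

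For the free blocks, let $E_\ell$ be the sum of $\|e^\ell_{[j]}\|_1$ over the free blocks of layer $\ell$. Then $E_0\le\sqrt{n_0}\,\|b\|$. For $\ell\ge1$, split the coordinates $i$ counted in $E_\ell$ according to whether the block $(\ell-1,i)$ is free or frozen. Those of the first kind contribute at most $\delta E_{\ell-1}$. There are at most $N_{\ell-1}$ of the second kind, and the sum of their squares is at most $2\Delta_\ell$. Hence
\[
E_\ell\le\delta E_{\ell-1}+\sqrt{2N_{\ell-1}\Delta_\ell},\qquad\text{and so}\qquad
\sum_\ell a^\ell E_\ell\le2\bigl(\sqrt{n_0}+a\sqrt{2\cN}\bigr)\|b\| .
\]
Altogether,
\begin{equation}\label{S3}
\Sigma_3\le4K\|b\|^2+\bigl(8\sqrt{n_0}+16a\sqrt{\cN}\bigr)\|b\|\le300a^2\|b\|^2+4n_0+\tfrac14\cN .
\end{equation}

Add \eqref{S1}, \eqref{S2} and \eqref{S3}. Since $a\ge200K^2$, the total coefficients of $\cN$ and $\cG$ are nonpositive. This proves the proposition.
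\end{proof}

\subsection{Proof of Lemma \ref{code}}

Write $k=2^J$. On $[-1,1]^k$ define the multilinear polynomial
\[
\phi(y)=\sum_Q\sqrt{|Q|/k}\,\prod_{i\in Q}y_i ,
\]
where $Q$ runs over the dyadic subintervals of $\{1,\dots,k\}$ of length at least $4$. Summing geometric series gives $|\phi|\le2\sqrt k\le k/2$ and $|\partial_i\phi|\le4$. Under the uniform measure on $\{-1,1\}^k$ we have $\E\phi=0$ and $\E\phi^2=J-1\ge\log k$.

Although this variance is large, we claim that
\begin{equation}\label{dyadic}
\sum_i(1-m_i^2)\bigl(\partial_i\phi(m)\bigr)^2\le32\qquad\text{for all }m\in[-1,1]^k .
\end{equation}
Let $U$ be a random set containing each $i$ independently with probability $1-|m_i|$. Let $Q_i$ be the largest dyadic interval, possibly a singleton, that contains $i$ and no other point of $U$. Then
\[
|\partial_i\phi(m)|\le\sum_{Q\ni i}\sqrt{|Q|/k}\;\P(Q\subset Q_i)\le4\,\E\sqrt{|Q_i|/k}.
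\]
The interval $Q_i$ is independent of the event $\{i\in U\}$, and $1-m_i^2\le2\P(i\in U)$. By Jensen's inequality, the left-hand side of \eqref{dyadic} is at most $32\,\E\sum_{i\in U}|Q_i|/k$. The intervals $Q_i$ with $i\in U$ are disjoint, which proves \eqref{dyadic}.

Let $\rho_w(y)=2^{-k}(1+w\phi(y)/k)$ on $\{-1,1\}^k$, and let $\nu_w$ be the product of $\lambda k^2$ copies of $\rho_w$. All monomials of $\phi$ have even degree at least $4$. One flip changes $1+w\phi/k\ge1/2$ by at most $8/k$. This proves (i). For (ii),
\[
\sum_y\min\{\nu_1(y),\nu_{-1}(y)\}\le\sum_y\sqrt{\nu_1(y)\nu_{-1}(y)}=\Bigl(\E\sqrt{1-\phi^2/k^2}\Bigr)^{\lambda k^2}\le e^{-\lambda\E\phi^2/2}\le k^{-\lambda/2}.
\]

To prove (iii), first tilt one factor $\rho_w$ by $h\in\R^k$. Put $m_i=\tanh h_i$ and $D_i=1-m_i^2$. With respect to the product measure with mean $m$, the tilt has density
\[
\frac{1+w\phi(y)/k}{1+w\phi(m)/k}\le3 .
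\]
Therefore
\[
\Var\langle b,y\rangle\le3\sum_iD_ib_i^2,\qquad \E y_i=m_i+\frac{wD_i\,\partial_i\phi(m)}{k+w\phi(m)} .
\]
Let $u$ be half the difference between the mean vectors for $w=1$ and $w=-1$. By \eqref{dyadic}, $\sum_iu_i^2/D_i\le128/k^2$. For a tilt of the product $\nu_w$, the variance bound is unchanged and the corresponding sum is at most $128\lambda$.

Now let $Y$ be the vector in (iii), and tilt the joint law of $(X,Y)$ by a field $h$ acting on $Y$. The law of $X$ is multiplied by a product of positive functions of single coordinates, so it undergoes a tilt. Its covariance is thus at most $\beta I_n$. Given $X$, the $n$ groups of coordinates of $Y$ remain independent. The mean of the $i$-th group is a constant vector plus $X_iu^{(i)}$, where $u^{(i)}$ is the half difference considered above. Let $b^{(i)}$ be the corresponding part of a vector $b$. The law of total variance and the Cauchy--Schwarz inequality give
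\[
\Var\langle b,Y\rangle\le3\sum_jD_jb_j^2+\beta\sum_{i=1}^n\langle b^{(i)},u^{(i)}\rangle^2\le(3+128\lambda\beta)\sum_jD_jb_j^2 .
\]
The ratio bound in (i) passes to products and mixtures. Hence the odds of $Y_j=1$ under the tilt are within a factor $2$ of $e^{2h_j}$. This gives $\Var Y_j\ge D_j/2$ and proves (iii). \qed

\subsection{End of the proof}

Take $p=\lceil4/\eps\rceil$. The function $\psi(s)=\sum_xq_s(x\,|\,1)T(x)$ satisfies $\psi(0)=0$ and $\psi'(0)=1$. Decreasing $s_0$ if necessary, we may assume that $\psi(s)/s\ge1/2$ for $0<|s|\le s_0$, and that $5a^2s_0^2\le1$.

Let $\theta$ have density proportional to $e^{-5n_0\theta^2/2}$ on $[-\theta_0,\theta_0]$. Given $\theta$, generate $X=X^0$ as above. By Proposition~\ref{hess} and Lemma~\ref{mix}, the law of $X$ is $300a^2$-semi-log-concave.

Put $m=n_L=K^{(2p-1)L}$. For $x\in\{-1,1\}^{n_0}$, let $x^{L-1}$ be obtained by taking parities of blocks $L-1$ times, and define
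\[
F(x)=\frac1m\sum_{j=1}^mT\bigl(x^{L-1}_{[j]}\bigr).
\]
The terms depend on disjoint sets of $K^L$ coordinates of $x$. Given $\theta$, the terms of $F(X)$ are independent signs with mean $\psi(s_0\theta/\theta_0)$. Since $5n_0\theta_0^2=5a^2s_0^2\le1$, the density of $\theta$ varies by a factor of at most $2$. Hence $\P(\pm\theta\ge\theta_0/20)\ge0.45$ for each choice of sign. By Chebyshev's inequality, for all large $L$,
\begin{equation}\label{signal}
\P\bigl(\pm F(X)\ge s_0/50\bigr)\ge0.4 .
\end{equation}

Apply Lemma~\ref{code} with $\lambda=2$ and $k=K^{2L}$. This produces a vector $Y$ of dimension
\[
n'=2k^3n_0=2K^{(2p+6)L}.
\]
Its law is $\eta$-spectrally independent, with
\[
\eta=6+512\cdot300a^2\le\exp(C\eps^{-1}\log\eps^{-1}).
\]
By Lemma~\ref{code}(i), this law is positive and symmetric, and has identity covariance. Its conditional probabilities are within $4/k$ of $1/2$.

Decode $Y$ as follows: set $\hat X_i=1$ if $\nu_1\ge\nu_{-1}$ at the $i$-th group of coordinates of $Y$, and $\hat X_i=-1$ otherwise. Then $\hat X$ is an even function of $Y$. By Lemma~\ref{code}(ii), $\P(\hat X_i\ne X_i)\le1/k$. Therefore
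\[
\E|F(\hat X)-F(X)|\le2K^L/k=2K^{-L}.
\]
Let $W_\pm$ be the set of values of $Y$ for which $\pm F(\hat X)\ge s_0/100$. Both sets are symmetric. By \eqref{signal} and Markov's inequality, both have probability at least $1/3$ for large $L$. Flipping one coordinate of $Y$ changes at most one coordinate of $\hat X$, so it changes $F(\hat X)$ by at most $2/m$. Hence
\[
d_H(W_+,W_-)\ge s_0m/100 .
\]

Finally, given a large $n$, choose the largest $L$ with $n'\le n$. Append $n-n'$ independent Rademacher coordinates, on which the sets $W_\pm$ impose no condition. This preserves all the properties above. Since $n\le K^{2p+6}n'$, there is $c_\eps>0$ such that
\[
s_0m/100\ge c_\eps n^{1-7/(2p+6)},\qquad k\ge c_\eps n^{1/(p+3)} .
\]
We have $7/(2p+6)<\eps$ and $1/(p+3)>\eps/10$. Thus (i) and (ii) hold for all sufficiently large $n$, and the proof of Theorem~\ref{main} is complete. \qed

\section{The spectral gap in the spectrally independent case}\label{gap}

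Spectral independence was introduced to study the Glauber dynamics, which resamples one randomly chosen coordinate at each step. When the conditional probabilities are bounded below, the argument of \cite{ALO20} bounds the relaxation time by $n^{O(\eta)}$. For spin systems of bounded degree, \cite{CLV21} removed $\eta$ from the exponent. Lemma~\ref{code} shows that in general the exponent must grow linearly with $\eta$.

\begin{proposition}
Let $\lambda\ge1$ be an integer, let $k\ge64$ be a power of two, and put $n=\lambda k^3$. There is a $(6+256\lambda)$-spectrally independent measure $\mu$ on $\{-1,1\}^n$, with all conditional probabilities within $4/k$ of $1/2$, whose Glauber dynamics has spectral gap at most $20\,(n/\lambda)^{-\lambda/6}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{code} to a single Rademacher sign, which is $1$-semi-log-concave. This gives $\mu=\frac12(\nu_1+\nu_{-1})$. Let $W=\{\nu_1\ge\nu_{-1}\}$. By Lemma~\ref{code}(ii), $|\mu(W)-\frac12|\le k^{-\lambda/2}\le\frac18$, so $\Var_\mu\mathbf 1_W\ge\frac15$.

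Suppose that $y\in W$ has a neighbour $y'\notin W$. By Lemma~\ref{code}(i),
\[
\nu_{-1}(y)\le\nu_1(y)\le2\nu_1(y')\le2\nu_{-1}(y')\le4\nu_{-1}(y).
\]
Thus $\mu(y)\le4\min\{\nu_1(y),\nu_{-1}(y)\}$, and the total mass of such points is at most $4k^{-\lambda/2}$. This mass bounds the Dirichlet form of $\mathbf 1_W$. Dividing by the variance gives the claim.
\end{proof}

\end{document}
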